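\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\begin{document}

\title{Quantum Corrections of All Orders for Generalized Partition Functions:\\
Rough Potentials and Weights with a Cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The expansion of a generalized partition function $\Tr f(\hat H)$ is proved to any order $\hbar^{2k}$, with error $o(\hbar^{2k})$, for locally bounded potentials with only $k$ square-integrable derivatives. The weight $f$ may vanish like a power $\gamma$ at a cutoff energy. For $N\ge 2k+2$ degrees of freedom it is enough that $\gamma>2k-1$, and for smaller $N$ that $\gamma>3k-N/2$. Nothing is assumed about critical points of the potential or about the classical motion. Neither the number $k$ of derivatives nor the threshold $2k-1$ can be lowered. For Tsallis thermostatistics with $q<1$ and $N\ge2k+2$, this gives the exact range of validity of the $k$-th correction, $q>(2k-2)/(2k-1)$.
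\end{abstract}

\maketitle

\section{Introduction}

Statistical weights other than the Boltzmann factor are used to describe self-gravitating matter, anomalous diffusion and other nonextensive systems. Many of them, among them the Tsallis weights with $q<1$ \cite{tsallis}, vanish like a power $\gamma$ at a cutoff energy. In spectral theory the corresponding traces are called Riesz means of order $\gamma$. One would like to compute such a partition function from the classical one by adding corrections in powers of $\hbar$. This work determines how far the expansion can be carried when neither the weight nor the potential is smooth. Orders in $\hbar$ are counted relative to the classical term.

For the Boltzmann factor the corrections go back to Wigner and Kirkwood \cite{wk}. Evangelista, Malacarne and Mendes \cite{emm} gave a formal coherent-state procedure for a general weight and evaluated it to order $\hbar^2$, without an error estimate. At that order their calculation uses four derivatives of the potential and requires $\gamma>3$. For smooth potentials, Helffer and Robert proved the full expansion for smooth weights \cite{hr,ds} and treated Riesz means at noncritical energies \cite{hr2}.

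Less is known for rough potentials. The classical term holds under minimal assumptions \cite{frank}. Remainder estimates were obtained by Bronstein and Ivrii \cite{ivrii} and by Mikkelsen \cite{m1,m2}. In Ref.~\cite{m1} the error is $O(\hbar^{1+\gamma})$ for $0<\gamma\le1$, $N\ge4$ and potentials of class $C^2$ to $C^{2,1}$, a range that ends before the first quantum correction can be seen. Remark 1.6 of Ref.~\cite{m2} indicates an extension to $\gamma>1$ with at least $\gamma$ continuous derivatives, in a setting that excludes turning points. These methods enclose the potential between two smoothed ones, at a cost of about one derivative for each power of $\hbar$. Recently Csirik \cite{csirik} proved the related gradient expansion of the kinetic energy through fourth order, for small periodic perturbations of a constant density with more than 24 Sobolev derivatives.

Here we show that each square-integrable derivative yields two powers of $\hbar$, at every order. Smith and Zworski \cite{sz} found this count for the short-time heat trace, where the potential is a small perturbation, and we distribute derivatives in a similar way. In the classical limit the potential is not small, and a cutoff brings in long times. To control them, we split momentum space into balls and linearize the kinetic energy outside each ball, in the spirit of the Tomonaga--Luttinger model \cite{tl}. Away from zero momentum, the resulting particle cannot turn back, whatever the potential. The proof of this fact uses the ideas of Combes and Thomas and of Lieb and Robinson \cite{ct}, and its use parallels Mourre's theory \cite{mourre}.

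The general result is then applied to Tsallis thermostatistics, for $q<1$ and for $q\ge1$. Two examples show that it is sharp. The harmonic oscillator fixes the threshold in $\gamma$, and generic rough potentials fix the number of derivatives.

\section{Quantum corrections}

We study
\begin{equation}
Z=\Tr f(\hat H),\qquad \hat H=\hat p^2+V(x),\qquad \hat p=-i\hbar\nabla,\qquad x\in\mathbb R^N .
\end{equation}
The masses are absorbed in the coordinates, and the cutoff is the zero of energy. We fix an integer $k\ge1$ and a real number $\gamma\ge0$, and make two assumptions.

\medskip\noindent
(V) The potential is real and locally integrable. There are a compact set $K$ and a number $b>0$ such that $V\ge b$ outside $K$, and $V\in L^\infty\cap W^{k,2}$ on a neighborhood of $K$.

\medskip\noindent
(f) The weight vanishes for $E\ge0$ and is smooth for $E<0$. For every $n\ge0$ it obeys $|f^{(n)}(E)|\le C_n|E|^{\gamma-n}$ on $[-1,0)$.
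\medskip

Here $W^{k,2}$ is the space of functions with $k$ derivatives in $L^2$. We write $\tr=(2\pi\hbar)^N\Tr$, $\|A\|_r=(\tr|A|^r)^{1/r}$ and $\langle y\rangle=1+|y|$. A function $\chi$ of the momentum also denotes the corresponding operator, and $\check\chi(y)=(2\pi)^{-N}\int e^{ip\cdot y}\chi(p)\,dp$. Besides H\"older's inequality for these norms, we use the Kato--Seiler--Simon and Lieb--Thirring trace inequalities \cite{simon},
\begin{align}
\|a(x)\chi(\hat p)\|_r&\le\|a\|_{L^r}\|\chi\|_{L^r} &&(r\ge2),\label{kss}\\
\Tr(B^{1/2}AB^{1/2})^k&\le\Tr A^kB^k &&(A,B\ge0).\label{lt}
\end{align}

Let us recall the coefficients. For smooth $V$ the Wigner--Kirkwood series reads
\[
(2\pi\hbar)^N\langle x|e^{-\beta\hat H}|x\rangle\sim
\Big(\frac\pi\beta\Big)^{N/2}e^{-\beta V}\Big[1+\sum_{j\ge1}\hbar^{2j}\sum_{n=1}^{2j}(-\beta)^{j+n}Q_{jn}\Big],
\]
where $Q_{jn}$ is a universal combination of products of $n$ derivatives of $V$, of total order $2j$. For a general weight put $F(v)=\int f(p^2+v)\,dp$ and
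\begin{equation}\label{cj}
c_0[f]=\int F(V)\,dx,\qquad c_j[f]=\sum_{n=1}^{2j}\int F^{(j+n)}(V)\,Q_{jn}\,dx .
\end{equation}
Integration by parts preserves this form and removes all derivatives of $V$ of order higher than $j$. We always take $c_j$ in such a reduced form. For example,
\begin{align*}
c_1[f]&=\frac1{12}\int F'''(V)|\nabla V|^2dx,\\
c_2[f]&=\frac1{1440}\int\Big[12F^{(4)}(V)(\Delta V)^2+8F^{(5)}(V)|\nabla V|^2\Delta V+F^{(6)}(V)|\nabla V|^4\Big]dx .
\end{align*}
By the Gagliardo--Nirenberg inequality \cite{gn}, a function in $L^\infty\cap W^{k,2}$ has its $j$-th derivatives in $L^{2k/j}$ for $1\le j\le k$. Hence $c_j[f]$ is finite under (V) when $j\le k$ and $F\in C^{3j}$.

The smooth theory \cite{hr,ds} will serve only to identify the coefficients. It states that
\begin{equation}\label{smooth}
\tr g(\hat H)\sim\sum_{j\ge0}\hbar^{2j}c_j[g]\qquad
\text{if } V-b\in C_c^\infty(\mathbb R^N),\quad g\in C_c^\infty((-\infty,b)).
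\end{equation}

In the next three subsections we suppose that $V-b$ has compact support and belongs to $L^\infty\cap W^{k,2}(\mathbb R^N)$. We set
\[
\Lambda=\max_{1\le j\le k}\|\nabla^jV\|_{L^{2k/j}}^{1/j}.
\]
The constants $C$ in these subsections are independent of $V$, $b$ and $\hbar>0$. This will allow us to rescale.

\subsection{Propagation with a linearized kinetic energy}

Fix a real $\eta\in C_c^\infty(\mathbb R^N)$ equal to 1 on the unit ball. To an open ball $\mathcal B$ in momentum space, with center $p_0$ and radius $r_0$, we associate
\[
\tau(p)=p_0^2+u\cdot(p-p_0)+\sigma(p),\qquad u=2p_0,\qquad
\sigma(p)=|p-p_0|^2\,\eta\Big(\frac{p-p_0}{r_0}\Big).
\]
Thus $\tau(p)=p^2$ on $\mathcal B$. The number $\varrho=8\int|y||\check\sigma(y)|\,dy$ is a fixed multiple of $r_0$. We call the ball \emph{moving} if $|u|>\varrho$.

Let $U(t)=\exp[-it(\tau(-i\nabla_y)+v(y))]$, where $v$ is any bounded real function, and put $d_t(y)=\max(|y-tu|-\varrho t,0)$. We claim that for every $M$ and all $t\ge0$, pointwise,
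\begin{equation}\label{prop}
|U(t)\psi|\le\mu_t*|\psi|,\qquad
\mu_t=\delta_{tu}+C_M\langle t\rangle^2\langle d_t(y)\rangle^{-M}dy ,
\end{equation}
with $C_M$ independent of $v$. Here $\delta_{tu}$ is the unit mass at $tu$.

To prove this, let $U_0$ be the group obtained by dropping $\sigma$. It is translation by $tu$ followed by multiplication by a phase. Let $U_L$ be the unitary group obtained by replacing $\sigma$ with the operator $\sigma_L$ of convolution with $\check\sigma(y)1_{|y|\le L}$. Duhamel's formula gives $\|U-U_L\|\le C_ntL^{-n}$ for all $n$ and $L\ge1$. For a unit vector $e$ put $J(y)=\exp(e\cdot y/L)$. Since $|e^s-1|\le2|s|$ for $|s|\le1$, we have $\|J\sigma_LJ^{-1}-\sigma_L\|\le\varrho/(4L)$. Also $JU_0J^{-1}=\exp(tu\cdot e/L)U_0$. Therefore
\[
\|JU_L(t)J^{-1}\|\le\exp[t(u\cdot e+\varrho/4)/L].
\]

Suppose that $d=|y-y'-tu|\ge\max(\varrho t,1)$. Choose $e=(y-y'-tu)/d$ and $L=\sqrt d$, and let $B,B'$ be the balls of radius $d/4$ about $y,y'$. Then $\|1_BU_L1_{B'}\|\le\exp(-\sqrt d/4)$, and so $\|1_BU1_{B'}\|\le Cd^{-M}$. The kernel of $\sigma U\sigma$ is the matrix element of $U$ between the translates of $\check\sigma$ to $y$ and $y'$. It is always bounded, and $\check\sigma$ decays rapidly. Hence, for all $y,y'$,
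\[
|(\sigma U(t)\sigma)(y,y')|\le C\langle d_t(y-y')\rangle^{-M}.
\]
Now (\ref{prop}) follows from
\[
U(t)=U_0(t)-i\int_0^tU_0(t-s)\sigma U_0(s)\,ds-\iint_{s+s'\le t}U_0(s)\sigma U(t-s-s')\sigma U_0(s')\,ds\,ds'
\]
and from $d_{t-s}(y-su)\ge d_t(y)$ for $0\le s\le t$.

Traces involve closed paths. For $0\le n\le2k+1$, nonnegative times with $t_0+\dots+t_n=t$, and $M$ large, we have
\begin{equation}\label{closed}
\langle t\rangle^n\int\frac{(1+\sum_i|\xi_i|)^{2k}}{\langle\xi_0+\dots+\xi_n\rangle^M}\prod_{i=0}^n\mu_{t_i}(d\xi_i)\le C\,\Omega(t).
\end{equation}
Here $\Omega(t)=\langle t\rangle^{-2}$ for a moving ball, and otherwise $\Omega(t)=\langle t\rangle^A$ with $A$ depending only on $k$ and $N$. The bound $\langle t\rangle^A$ follows from
\[
|\xi|\le(|u|+\varrho)t+d_t(\xi),\qquad
\int\langle d_t\rangle^l\,d\mu_t\le C\langle t\rangle^{N+2}\quad(l<M-N).
\]
For a moving ball we also have $(|u|-\varrho)t\le|\sum_i\xi_i|+\sum_id_{t_i}(\xi_i)$. We may then insert in the integral the factor
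$C\langle t\rangle^{-A-2}[\langle\sum_i\xi_i\rangle\prod_i\langle d_{t_i}(\xi_i)\rangle]^{A+2}\ge1$, which gives the bound $\langle t\rangle^{-2}$.

\subsection{Expansion for the linearized Hamiltonian}

Let $\hat H'=\tau(\hat p)+V$, and let $\chi\in C_c^\infty(\mathcal B)$ be real. Consider weights $g(E)=\phi(E/\lambda)$ that vanish for $E\ge b$, with $\phi$ in a bounded subset of $C_c^\infty([-2,2])$. We allow $0<\lambda\le1$ if the ball is moving, and take $\lambda=1$ otherwise. Writing $g(E)=\int\hat g(t)e^{-itE}dt$, we have $\int|\hat g|\,\Omega\,dt\le C$ in both cases.

We show that $\Phi(\hbar)=\tr\chi g(\hat H')\chi$ extends to an even $C^{2k}$ function on $\mathbb R$, with
\begin{equation}\label{model}
|\Phi^{(2k)}(\hbar)|\le C\Lambda^{2k}.
\end{equation}

Since $\tau\ge0$ on $\mathcal B$, we have $\chi g(\tau+b)=0$, and we may subtract this operator. Two applications of Duhamel's formula, together with (\ref{kss}), show that $\chi(e^{-it\hat H'}-e^{-it(\tau+b)})\chi$ has trace norm $O(\langle t\rangle^2)$. Its kernel is continuous. Evaluating the diagonal at $x$ in the variable $y$ defined by $x'=x+\hbar y$, we get
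\begin{equation}\label{fiber}
\Phi(\hbar)=(2\pi)^N\int dt\,\hat g(t)\int dx\,
\big\langle\check\chi,\big[U(t)-e^{-it(\tau+b)}\big]\check\chi\big\rangle_{L^2(dy)},
\qquad v(y)=V(x+\hbar y).
\end{equation}
Planck's constant now occurs only in $v$, so this formula defines $\Phi$ for all real $\hbar$. The antiunitary map $\psi(y)\mapsto\overline{\psi(-y)}$ fixes $\check\chi$, commutes with $\tau$, and takes $v(y)$ to $v(-y)$. It follows that $\langle\check\chi,U(t)\check\chi\rangle$ is even in $\hbar$. Negative times give complex conjugates, so we consider $t\ge0$.

The derivatives of (\ref{fiber}) are built from expressions
\[
\mathcal L=\int dx\int_{t_0+\dots+t_n=t}\big\langle\check\chi,U(t_n)A_nU(t_{n-1})\cdots A_1U(t_0)\check\chi\big\rangle,
\qquad A_i=\pi_i(y)\,a_i(x+\hbar y),
\]
where $1\le n\le2k+1$ and the $\pi_i$ are monomials of total degree at most $2k$. Apply (\ref{prop}) to each propagator, calling its displacement $\xi_i$. Integrate first over $x$ by H\"older's inequality, and then over the starting point $y$ using the two rapidly decaying factors $\check\chi$. What remains is bounded by (\ref{closed}). Thus
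\begin{equation}\label{loop}
|\mathcal L|\le C\,\Omega(t)\prod_i\|a_i\|_{L^{r_i}}\qquad\text{if }\sum_i1/r_i=1 .
\end{equation}
This bound holds with the absolute value inside the integrals, and also when the propagators contain different potentials.

Suppose first that $V$ is smooth. A derivative in $\hbar$ or $x$ either acts on some $a_i$, or acts on a propagator and inserts a new factor by Duhamel's formula. The bounds (\ref{prop}) and (\ref{loop}) justify exchanging these derivatives with the integrals. For $1\le m\le2k$, the $m$-th derivative in $\hbar$ of the $x$-integral in (\ref{fiber}) is therefore a finite combination of terms $\mathcal L$ with
\[
a_i=\partial^{\alpha_i}V,\qquad|\alpha_i|\ge1,\qquad\sum_i|\alpha_i|=m .
\]
At most one $|\alpha_i|$ exceeds $k$. We integrate by parts in $x$ until it equals $k$. The other factors, including new ones, then carry $m-k\le k$ derivatives in total. So we may assume that all $|\alpha_i|\le k$, and we use (\ref{loop}) with $r_i=m/|\alpha_i|$. For $m=2k$ this gives (\ref{model}).

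For general $V$ take mollifications $V_\varepsilon$. Then $V_\varepsilon-V\to0$ in $L^1$, and $\partial^{\alpha_i}V_\varepsilon\to\partial^{\alpha_i}V$ in $L^{r_i}$. Each term $\mathcal L/\Omega(t)$ converges uniformly in $\hbar$ and $t$. Indeed, by (\ref{loop}) we can replace the $a_i$ by fixed bounded functions at an arbitrarily small cost. Changing $V_\varepsilon$ to $V$ in a propagator then inserts one factor $V_\varepsilon-V$, which we estimate in $L^1$ with the others in $L^\infty$. The case $m=0$ is covered by this last step alone. Hence $\Phi$ and its first $2k$ derivatives converge uniformly under mollification, and (\ref{model}) is proved.

By Taylor's theorem, $\Phi$ equals an even polynomial of degree at most $2k$, up to an error that is bounded by $C(\hbar\Lambda)^{2k}$ and is $o(\hbar^{2k})$ for fixed $g$ and $V$.

\subsection{Comparison with the true Hamiltonian}

For the same $\chi$ and $g$ we now prove
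\begin{equation}\label{compare}
\big\|\chi[g(\hat H)-g(\hat H')]\chi\big\|_1\le C(\hbar\Lambda)^{2k}\lambda^{1-2k},
\end{equation}
and that the left side is $o(\hbar^{2k})$ for fixed $g$ and $V$.

Choose real cutoffs $\chi_0=\chi,\chi_1,\dots,\chi_k$ in $C_c^\infty(\mathcal B)$, each equal to 1 near the support of the preceding one. For $z$ with $s=|\mathrm{Im}\,z|\in(0,1]$ put
\[
R=(\hat H-z)^{-1},\qquad R'=(\hat H'-z)^{-1},\qquad D_j=[V,\chi_j],\qquad X_j(z)=D_jR'\chi .
\]
Since $\hat H\chi_j=\hat H'\chi_j$, both $\hat H-z$ and $\hat H'-z$ map $\chi_jR'\chi$ to $\chi+X_j$ when $j\ge1$. Consequently
\begin{equation}\label{two}
R\chi=\chi_jR'\chi-RX_j,\qquad R'\chi=\chi_jR'\chi-R'X_j .
\end{equation}
Subtraction gives $(R-R')\chi=-(R-R')X_k$. Combining this with its adjoint at $\bar z$, we obtain
\begin{equation}\label{square}
\chi(R-R')\chi=X_k(\bar z)^*\,(R-R')\,X_k(z).
\end{equation}
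The error is quadratic in $X_k$, which is why $k$ derivatives will give $2k$ powers of $\hbar$. The second identity in (\ref{two}) also gives the recursion
\begin{equation}\label{rec}
X_j=D_j\chi_{j-1}R'\chi-D_jR'X_{j-1},\qquad j\ge2 .
\end{equation}

We estimate the two operators that occur here. The first is $D_j\chi_{j-1}=(1-\chi_j)V\chi_{j-1}$. The two cutoffs have separated supports, so $V$ can be replaced by the function $V^>=[1-\eta(-iC\hbar\nabla)]V$ with a large fixed $C$. The kernel $\check\eta$ has integral 1 and vanishing higher moments. Taylor's formula thus gives $\|V^>\|_{L^r}\le C\hbar^j\|\nabla^jV\|_{L^r}$. For $r<\infty$, approximation by smooth functions improves this to $o(\hbar^j)$. By (\ref{kss}),
\begin{equation}\label{far}
\|D_j\chi_{j-1}\|_{2k/j}\le C(\hbar\Lambda)^j,\qquad \|D_j\chi_{j-1}\|_{2k/j}=o(\hbar^j).
\end{equation}

The second operator is $D_jR'$. The kernel of $D_j$ is $\hbar^{-N}[V(x)-V(x')]\check\chi_j((x-x')/\hbar)$, and $\|V(\cdot+\hbar\xi)-V\|_{L^{2k}}\le\hbar|\xi|\,\|\nabla V\|_{L^{2k}}$. Write the trace below as an integral over closed paths. Then (\ref{prop}), H\"older's inequality in $x$, and (\ref{closed}) with $n=0$ give
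\begin{equation}\label{dos}
\big|\tr(D_j^*D_j)^ke^{-it\hat H'}\big|\le C\hbar^{2k}\|\nabla V\|_{L^{2k}}^{2k}\,\Omega(t).
\end{equation}
This trace is the Fourier transform of the positive measure $\nu(I)=\tr(D_j^*D_j)^k1_I(\hat H')$. So $\nu$ has mass at most $C(\hbar\Lambda)^{2k}$. For a moving ball $\Omega$ is integrable, and $\nu$ has a density with the same bound. By (\ref{lt}), $\|D_jR'\|_{2k}^{2k}\le\int|E-z|^{-2k}d\nu(E)$. Hence
\begin{equation}\label{near}
\|D_jR'\|_{2k}\le C\hbar\Lambda\,s^{-\vartheta},
\end{equation}
where $\vartheta=1-1/(2k)$ for a moving ball and $\vartheta=1$ otherwise.

For $j\ge2$ we have $\|R'\|\le s^{-1}\le s^{-j\vartheta}$. Induction in (\ref{rec}), starting from (\ref{near}), therefore yields
\[
\|X_j\|_{2k/j}\le C(\hbar\Lambda s^{-\vartheta})^j .
\]
By (\ref{square}), $\|\chi(R-R')\chi\|_1\le C(\hbar\Lambda)^{2k}s^{-1-2k\vartheta}$. We insert this in the Helffer--Sj\"ostrand formula \cite{ds},
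\[
g(\hat H)=\frac1\pi\int\bar\partial\tilde g(z)\,(\hat H-z)^{-1}\,d^2z .
\]
The extension $\tilde g$ can be taken with support in $|\mathrm{Re}\,z|\le2\lambda$, $s\le\lambda$, and with $|\bar\partial\tilde g|\le C\lambda^{-1}(s/\lambda)^{2k+1}$. The result is $C(\hbar\Lambda)^{2k}\lambda^{-2k\vartheta}$, which is (\ref{compare}).

To obtain $o(\hbar^{2k})$, fix $z$. Write $V=V_1+V_2$ with $V_1\in C_c^\infty$ and $\|\nabla V_2\|_{L^{2k}}\le\varepsilon$. The estimate (\ref{dos}) at $t=0$ gives $\|[V_2,\chi_1]\|_{2k}\le C\hbar\varepsilon$ and $\|D_0\|_{2k}=O(\hbar)$. Moreover,
\[
[V_1,\chi_1]R'\chi=[V_1,\chi_1]\chi R'-[V_1,\chi_1]R'D_0R' .
\]
Both terms are $O(\hbar^2)$ in $\|\cdot\|_{2k}$: the first by the argument for (\ref{far}), and the second because $[V_1,\chi_1]$ has operator norm $O(\hbar)$. Thus $\|X_1\|_{2k}=o(\hbar)$. Equations (\ref{rec}), (\ref{far}) and (\ref{near}) then give $\|X_k\|_2=o(\hbar^k)$, and dominated convergence in $z$ proves the claim.

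The same argument disposes of large momenta. Suppose that $V\ge-1$, that $\chi$ vanishes for $|p|<4$, and that $1-\chi\in C_c^\infty$. Take $\hat H'=\max(\hat p^2,4)+V$, and nested cutoffs supported in $|p|>2$ with $1-\chi_j\in C_c^\infty$. Then $\hat H'\ge3$, so $g(\hat H')=0$ and $\|R'\|\le1$ on the support of $\tilde g$. Equations (\ref{two})--(\ref{far}) remain valid, with (\ref{kss}) applied to $1-\chi_j$. The bound $\|D_j\|_{2k}\le C\hbar\Lambda$ gives (\ref{near}) with $\vartheta=0$. Therefore, for all $0<\lambda\le1$,
\begin{equation}\label{high}
\|\chi g(\hat H)\chi\|_1\le C(\hbar\Lambda)^{2k},
\end{equation}
and again the left side is $o(\hbar^{2k})$.

\subsection{Sum over momenta}

We return to assumption (V). After a change of the energy unit, $b\le1$ and $|V|\le1$ near $K$. Let $g(E)=\phi(E/\delta)$ vanish for $E\ge b/2$, where $0<\delta\le1$ and $\phi$ is as before. Put $\kappa_n=2^n\sqrt\delta$, and let $n_*$ be the index for which $4\le\kappa_{n_*}<8$. We show that, for $0<\hbar\le1$,
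\begin{equation}\label{window}
\Big|\tr g(\hat H)-\sum_{j=0}^k\hbar^{2j}c_j[g]\Big|\le C\hbar^{2k}\delta^{1-2k}S(\delta),
\qquad S(\delta)=\sum_{n=0}^{n_*}\kappa_n^{N-2k-2},
\end{equation}
and that the left side is $o(\hbar^{2k})$ for fixed $g$. The constant depends on $V$ only through the sets, the number $b$ and the norms in (V).

First replace $V$ by $\theta V+(1-\theta)b$. Here $0\le\theta\le1$ is smooth, equals 1 near $K$, and has compact support in the region where $V$ is regular. Both Hamiltonians have $O(\hbar^{-N})$ eigenvalues below $3b/4$. By Agmon's estimate \cite{agmon}, the corresponding eigenfunctions are $O(e^{-c/\hbar})$ outside any fixed neighborhood of $K$. After multiplication by a cutoff, the eigenfunctions of each operator serve as trial functions for the other. The min--max principle shows that eigenvalues with the same index differ by $O(e^{-c'/\hbar})$ whenever one of them is below $b/2$. The trace therefore changes by $O(\delta^{-1}e^{-c'/\hbar})$, and the $c_j[g]$ do not change. So we may assume that $V-b$ has compact support.

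Choose a smooth $\psi\ge0$, supported in $1/2<|p|<2$, with $\sum_{n\in\mathbb Z}\psi(2^{-n}p)^2=1$ for $p\ne0$. Write $\psi^2$ as a finite sum $\sum_l\psi_l^2$, with each smooth $\psi_l$ supported in a moving ball. This is possible because $\varrho$ is proportional to the radius. Grouping the small and the large momenta gives a smooth partition
\[
1=\chi_{\rm in}(p/\kappa_0)^2+\sum_{n=1}^{n_*}\sum_l\psi_l(p/\kappa_n)^2+\chi_{\rm out}(p/\kappa_{n_*})^2 ,
\]
with $\chi_{\rm in}$ supported in $|p|\le2$ and $\chi_{\rm out}$ in $|p|\ge1$. We insert it in $\tr g(\hat H)$. The last term is covered by (\ref{high}).

In a term of scale $\kappa$ write $\hat H=\kappa^2[(\hat p/\kappa)^2+V/\kappa^2]$. In the rescaled problem, $\hbar$ becomes $\hbar/\kappa$, the number $\Lambda$ is multiplied by at most $C\kappa^{-2}$, and $\lambda=\delta/\kappa^2$. The normalized trace acquires a factor $\kappa^N$. Only finitely many fixed balls occur. All are moving except the one containing the support of $\chi_{\rm in}$, for which $\lambda=1$. By (\ref{model}) and (\ref{compare}), each term is an even polynomial in $\hbar$ of degree at most $2k$, up to an error that is $o(\hbar^{2k})$ and at most
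\[
C\kappa^N\Big(\frac{\hbar}{\kappa^3}\Big)^{2k}\Big(\frac{\delta}{\kappa^2}\Big)^{1-2k}
=C\hbar^{2k}\delta^{1-2k}\kappa^{N-2k-2}.
\]

It remains to identify the sum of the polynomials. For smooth $V$ its coefficients are the $c_j[g]$, by (\ref{smooth}) and the uniqueness of asymptotic expansions. Both these coefficients and the reduced integrals (\ref{cj}) converge under mollification of $V$. They therefore agree for all our potentials, and (\ref{window}) follows.

We also need the size of the coefficients. Let
\[
G(v)=\int g(p^2+v)\,dp=C_N\int g(E)(E-v)_+^{N/2-1}dE .
\]
Differentiate the first expression when $v\ge-4\delta$ and the second when $-1\le v<-4\delta$. This gives
\begin{equation}\label{coef}
\sup_{v\ge-1}|G^{(n)}(v)|\le C\max(\delta,\delta^{N/2-n}),\qquad
|c_j[g]|\le C\max(\delta,\delta^{N/2-3j}).
\end{equation}

\subsection{Sum over energies}

By (f), a dyadic partition of the negative axis gives
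\[
f=\sum_{\delta=1,\frac12,\frac14,\dots}\delta^\gamma g_\delta\quad\text{on }[-1,\infty),\qquad g_\delta(E)=\phi_\delta(E/\delta),
\]
with $\phi_\delta$ bounded in $C_c^\infty([-2,-1/2])$. If $j\le k$ and $\gamma+N/2>3j$, then (\ref{coef}) shows that $F\in C^{3j}$ and that $\sum\delta^\gamma c_j[g_\delta]$ converges absolutely to $c_j[f]$.

The sum $S(\delta)$ is bounded for $N>2k+2$, is $O(\log(2/\delta))$ for $N=2k+2$, and is $O(\delta^{N/2-k-1})$ for $N<2k+2$. Thus $\sum\delta^{\gamma+1-2k}S(\delta)$ converges when $\gamma>2k-1$ and $\gamma+N/2>3k$. In that case (\ref{window}) and dominated convergence give a total error $o(\hbar^{2k})$.

Suppose instead that $\gamma<2k-1$ and $N>2k+2$. Then $|c_j[g_\delta]|\le C\delta^{1-2j}$ for $j\le k$. We use (\ref{window}) only for $\delta\ge\hbar$. Its errors, and the terms with $2j>\gamma+1$, add up to $O(\hbar^{\gamma+1})$. A term with $2j=\gamma+1$ is of that order too, because its series of coefficients converges. For $2j<\gamma+1$, completing the series to $c_j[f]$ costs $C\hbar^{2j}\sum_{\delta<\hbar}\delta^{\gamma+1-2j}=O(\hbar^{\gamma+1})$. Finally, the part of $f$ with $\delta<\hbar$ is bounded in modulus by $C\hbar^\gamma\phi(E/2\hbar)$, where $\phi\ge0$ equals 1 on $[-1,1]$. By (\ref{window}) and (\ref{coef}) with $\delta=2\hbar$, its normalized trace is also $O(\hbar^{\gamma+1})$.

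We have proved the following result.

\medskip\noindent
\textbf{Theorem.} \emph{Assume (V) and (f). If $\gamma>\max(2k-1,\,3k-N/2)$, then as $\hbar\to0$}
\begin{equation}\label{main}
(2\pi\hbar)^NZ=\sum_{j=0}^k\hbar^{2j}c_j[f]+o(\hbar^{2k}).
\end{equation}
\emph{If $0\le\gamma<2k-1$ and $N>2k+2$, then}
\begin{equation}\label{main2}
(2\pi\hbar)^NZ=\sum_{0\le2j<\gamma+1}\hbar^{2j}c_j[f]+O(\hbar^{\gamma+1}).
\end{equation}

For $N\ge2k+2$ the condition for (\ref{main}) is just $\gamma>2k-1$. A weight that is smooth across the cutoff satisfies (f) for every $\gamma$, so for it (\ref{main}) holds in every dimension.

\section{The case of Tsallis thermostatistics}

The canonical weight of Tsallis thermostatistics is
\begin{equation}
f(E)=[1-(1-q)\beta E]_+^{1/(1-q)} .
\end{equation}
For $q<1$ we move the zero of energy to the cutoff $1/[(1-q)\beta]$. Then (f) holds with $\gamma=1/(1-q)$. For $N\ge2k+2$, the expansion (\ref{main}) is therefore valid whenever
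\begin{equation}\label{q}
\frac{2k-2}{2k-1}<q<1 .
\end{equation}
The corrections of order $\hbar^2$, $\hbar^4$ and $\hbar^6$ require $q>0$, $q>2/3$ and $q>4/5$. This applies, for instance, to $n\ge(2k+2)/3$ distinguishable particles in a smooth confining trap, with a pair potential in $L^\infty\cap W^{k,2}(\mathbb R^3)$.

In Ref.~\cite{emm} the range of $q$ is set by the integrability of the highest derivative of $f$, which gives $q>2/3$ at order $\hbar^2$. At order $\hbar^{2k}$ that procedure produces $f^{(4k)}$, and the same criterion gives $\gamma>4k-1$. The condition for (\ref{main}) is weaker in every dimension.

For $q\ge1$ there is no cutoff, and we need a growth condition instead. Suppose that, for some $a>0$ and all $L\ge1$,
\[
c|x|^a-C\le V(x)\le C\langle x\rangle^a,\qquad
\|\nabla^kV\|_{L^2(|x|<L)}\le CL^{a-k+N/2}.
\]
Let $f$ be smooth, with $|f^{(n)}(E)|\le C_nE^{-\ell-n}$ for $E\ge1$, where $\ell>N/a+N/2$. Then (\ref{main}) holds for every $N$.

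To see this, write $f$ as a smooth weight with a cutoff plus pieces $L^{-a\ell}\phi_L(E/L^a)$, where $L^a=2,4,\dots$ and $\phi_L$ is bounded in $C_c^\infty([1/2,2])$. The substitution $x\to Lx$ turns $L^{-a}\hat H$ into a Hamiltonian with Planck constant $\hbar L^{-1-a/2}$ and potential $L^{-a}V(Lx)$. After a fixed shift of energy, these potentials satisfy (V) uniformly in $L$. By (\ref{window}) and (\ref{coef}) with $\delta=1$, the coefficients of each piece, and its error divided by $\hbar^{2k}$, are $O(L^{N+aN/2-a\ell})$. This is summable, and dominated convergence gives (\ref{main}). The result covers the Boltzmann factor. It also covers $1<q<1+(N/a+N/2)^{-1}$, provided $1+(q-1)\beta\inf V>0$. For $q>1$ this is the whole range in which the classical partition function converges.

\subsection{The harmonic oscillator}

The oscillator is the usual test of semiclassical remainders \cite{hr2,m1}. Take $V=|x|^2/4-1$ and $f(E)=(-E)_+^\gamma$. The levels are $\hbar(n+N/2)-1$, with multiplicity $m(n)=\binom{n+N-1}{N-1}$. Put $L=1/\hbar-N/2$, and let $\theta\in(0,1]$ be congruent to $L$ modulo 1. Expand the polynomial $m$ about $L$, and sum with the Hurwitz function, using $\zeta(-a,y)-\zeta(-a,y+1)=y^a$. For small $\hbar$ this gives exactly
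\[
Z=\hbar^\gamma\sum_{l=0}^{N-1}\frac{(-1)^l}{l!}m^{(l)}(L)\big[\zeta(-\gamma-l,\theta)-\zeta(-\gamma-l,L+1)\big].
\]
By the Euler--Maclaurin formula, $\zeta(-a,L+1)$ has an asymptotic expansion in the powers $L^{a+1-i}$, $i=0,1,\dots$. Hence
\begin{equation}\label{osc}
\hbar^NZ=P(\hbar)+\frac{\zeta(-\gamma,\theta)}{(N-1)!}\,\hbar^{\gamma+1}+O(\hbar^{\gamma+2}),
\end{equation}
where $P$ is a polynomial.

As $\hbar\to0$, the number $\theta$ runs through $(0,1]$ infinitely often, and $\zeta(-\gamma,\theta)$ is not constant. No polynomial can then approximate $\hbar^NZ$ with error $o(\hbar^{\gamma+1})$. So (\ref{main}) fails for $\gamma\le2k-1$ in every dimension, and the error in (\ref{main2}) cannot be improved. In particular, the lower limit in (\ref{q}) is exact.

\subsection{Rough potentials}

We now show that fewer than $k$ derivatives are not enough, even if they are H\"older continuous and $q$ is close to 1. The argument uses the linear response to a rapidly oscillating perturbation. Csirik \cite{csirik} used such perturbations to find a necessary Sobolev exponent for the gradient expansion.

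Let $f(E)=(-E)_+^\gamma$ with $\gamma>2$. Choose $V_0$ with $V_0-1\in C_c^\infty$ and $V_0\le-1/2$ on a ball $B$. Fix a noninteger $s\in(0,k)$, and let $\mathcal X$ be the closure of the real functions of $C_c^\infty(B)$ in the H\"older norm $C^s$. For $Y\in\mathcal X$ with $\|Y\|_{C^s}<1/4$ put
\[
T(\hbar,Y)=\tr f(\hat p^2+V_0+Y).
\]
We claim that for a dense set of such $Y$, generic in the sense of Baire, $T$ is not of the form of a polynomial in $\hbar$ plus $O(\hbar^{2k})$.

We first compute the response. Let $Y_0\in C_c^\infty(B)$ with $\|Y_0\|_{C^s}<1/4$, and put $V=V_0+Y_0$. Take a real nonzero $\varphi\in C_c^\infty(B)$, and set $w=\varphi(x)\cos(\xi x_1/\hbar)$ and $\hat H_\epsilon=\hat p^2+V+\epsilon w$. Second-order perturbation theory gives
\[
\frac{d^2}{d\epsilon^2}\tr f(\hat H_\epsilon)=\iint f'[E,E']\,d\nu,\qquad
f'[E,E']=\frac{f'(E)-f'(E')}{E-E'},
\]
where now $\nu(I\times I')=\tr w1_I(\hat H_\epsilon)w1_{I'}(\hat H_\epsilon)$ is a positive measure. As $\hbar$ and $\epsilon$ tend to zero, the Feynman--Kac formula and the Riemann--Lebesgue lemma give, for $t,t'>0$,
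\[
\tr we^{-t\hat H_\epsilon}we^{-t'\hat H_\epsilon}\to
\frac12\Big(\frac\pi{t+t'}\Big)^{N/2}e^{-\xi^2tt'/(t+t')}\int\varphi^2e^{-(t+t')V}dx .
\]
The right side is the Laplace transform of the image of $\frac12\varphi^2dx\,dp$ under $E=p^2+V$, $E'=(p+\xi e_1)^2+V$. So $\nu$ converges vaguely to that image. The function $f'[E,E']$ is continuous and tends to zero at infinity on the spectrum. It vanishes unless $\min(E,E')<0$, and the mass of $\nu$ on that set is at most $2\tr we^{-\hat H_\epsilon}w\le C$. The second derivative therefore converges to
\[
\Pi(\xi)=\frac12\iint\varphi^2\,f'\big[p^2+V,(p+\xi e_1)^2+V\big]\,dx\,dp .
\]
This function is continuous, is positive at $\xi=0$, and tends to zero as $\xi\to\infty$.

Next define numbers $b_l$ by $\sum_lb_lz^l=\prod_{j=0}^{2k-1}(z-2^j)$. The combination $\sum_lb_lT(2^l\hbar,Y)$ removes every polynomial of degree less than $2k$. If $T$ has an expansion with error $O(\hbar^{2k})$, then $Y$ belongs to one of the relatively closed sets
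\[
\mathcal A_n=\Big\{Y:\ \Big|\sum_lb_lT(2^l\hbar,Y)\Big|\le n\hbar^{2k}\ \text{ for }0<\hbar\le1\Big\}.
\]
Suppose that some $\mathcal A_n$ has an interior point $Y_0$, which we may take in $C_c^\infty(B)$. Put $\epsilon=\hbar^{s'}$ with $s<s'<k$. Then $\|\epsilon w\|_{C^s}\to0$, so $Y_0\pm\epsilon w\in\mathcal A_n$ for small $\hbar$. Form the second difference in $Y$ and divide by $\epsilon^2$. Since $\hbar^{2k}/\epsilon^2\to0$, we obtain
\[
\sum_lb_l\,\Pi(2^l\xi)=0\qquad\text{for every }\xi>0 .
\]
By this recurrence, $\Pi(2^i)$ is a polynomial in $2^i$ for $i\in\mathbb Z$. It tends to zero as $i\to\infty$, so it vanishes identically. Letting $i\to-\infty$ contradicts $\Pi(0)>0$.

Thus every $\mathcal A_n$ is nowhere dense, and Baire's theorem proves the claim. Since $\mathcal X\subset W^{r,2}$ for all $r<s$, the space $W^{k,2}$ in (V) cannot be replaced by any $W^{r,2}$ or $C^r$ with $r<k$.

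\section{Conclusions}

The quantum corrections to a generalized partition function form a valid expansion through order $\hbar^{2k}$ when the potential is bounded and has $k$ square-integrable derivatives near the classically allowed region. This number of derivatives is optimal in every dimension. For $N\ge2k+2$ the weight need only vanish at the cutoff with a power $\gamma>2k-1$, which is also optimal and gives the range (\ref{q}) for Tsallis thermostatistics. Below that threshold, for $N>2k+2$, the series holds up to the sharp error $O(\hbar^{\gamma+1})$. Turning points, critical points and periodic orbits require no further hypothesis.

Two limitations remain. For $N<2k+2$ we need $\gamma>3k-N/2$, which makes the derivative $F^{(3k)}$ in $c_k$ continuous, and we have not shown that this condition is necessary. The constants also depend on $N$, so the estimates concern finite systems and not the thermodynamic limit.

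\end{document}
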